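\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\T}{\Theta}
\newcommand{\D}{\Delta}
\newcommand{\Gm}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\od}{\odot}
\newcommand{\m}{{-1}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Pics}{\mathbf{PicS}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

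\begin{document}

\title[A short proof of the seven term exact sequence]
{A short proof of the seven term exact sequence for partial generalized crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial representation, crossed product, partial cohomology, Picard group, associator}
\subjclass[2020]{Primary 16W22, 16D20, 16S35; Secondary 20M18}

\begin{abstract}
Let $R\subseteq S$ be rings with the same unity, and let $\T$ be a unital partial
representation of a group $G$ by $R$-subbimodules of $S$. Dokuchaev and Rocha attached to
these data a seven term exact sequence which generalizes those of Chase--Harrison--Rosenberg
and Miyashita. We give a short proof of their theorem, with the same groups and the same maps.
Crossed products over the centre of $R$ that are not required to be associative form an abelian
group, on which the associator is a homomorphism into the partial $3$-cocycles. We identify its
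kernel with the group $\C(\T/R)$ of partial generalized crossed products and apply the snake
lemma.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short proof of the exact sequence that M.~Dokuchaev and I.~Rocha \cite{DR}
associated with a unital partial representation. Its prototype is the sequence of
S.~U.~Chase, D.~K.~Harrison and A.~Rosenberg \cite{CHR},
\begin{align*}
1&\to H^1(G,\U(R))\to\Pic(R^G)\to\Pic(R)^G\to H^2(G,\U(R))\\
&\to B(R/R^G)\to H^1(G,\Pic(R))\to H^3(G,\U(R)),
\end{align*}
which holds for a Galois extension $R^G\subseteq R$ of commutative rings and contains both
Hilbert's Theorem~90 and the crossed product theorem. T.~Kanzaki \cite{Kan} reproved it by
means of generalized crossed products. His method led Y.~Miyashita \cite{Miy} to a version for
non-commutative rings and arbitrary groups, later carried over to rings with local units by
L.~El~Kaoutit and J.~G\'omez-Torrecillas \cite{EG}.

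Once partial group cohomology was available \cite{DK}, a sequence for partial Galois
extensions of commutative rings was obtained in \cite{DPP,DPPR}. The theorem of \cite{DR}
generalizes both this sequence (see \cite{DPR}) and Miyashita's. It starts from any ring
extension $R\subseteq S$ and any unital partial representation $\T$ of $G$ by $R$-subbimodules
of $S$, and asserts the exactness of
\begin{align*}
1&\to H^1_\T(G,\al,\Z)\to\p_\Z(\D(\T)/R)^{(G)}\to\Pic_\Z(R)\cap\Pics_\Z(R)^{\al^*}
\to H^2_\T(G,\al,\Z)\\
&\to\B(\T/R)\to\overline{H}^1(G,\al^*,\Pics_0(R))\to H^3_\T(G,\al,\Z),
\end{align*}
where $\Z$ is the centre of $R$. All the terms are defined below. The central one,
$\B(\T/R)$, is the cokernel of a homomorphism $\LL$ into a group $\C(\T/R)$ of partial
generalized crossed products.

Much of \cite{DR} consists of computations in long tensor products of $R$-bimodules. They are
needed there for each group axiom of $\C(\T/R)$, for the multiplicativity of $\LL$, and for the
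maps to $H^2$ and $H^3$. Two changes let us avoid them. First, we work with crossed products
over $\Z$. These are multiplied degree by degree, so the product is visibly associative and
commutative. They act on crossed products over $R$, and $\LL$ is multiplicative because this
action commutes with conjugation by $\Pic_\Z(R)$. Secondly, we drop the associative law. Every
$1$-cocycle with values in the Picard semigroup then lifts to a crossed product, and the
associator becomes a homomorphism on the resulting group. One use of the snake lemma gives the
embedding of $H^2$, the map to $H^3$ and the exactness between them.

The ingredients have a history. Crossed products over a commutative ring go back to \cite{Kan},
and in the global case a reduction to the centre is already present in \cite{Miy}. For global
actions, degreewise products and realization--obstruction sequences are studied by Y.~Ginosar
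\cite{Gin} (see also \cite{CG}), and the action of the Picard group on graded rings by
J.~Haefner and \'A.~del~R\'\i o \cite{HR}. A.~E.~Antony and Ginosar \cite{AG} recently combined
these tools into a seven term sequence of monoids, again for global actions. A.~Hattori
\cite{Hat} and M.~Takeuchi \cite{Tak} derived commutative sequences of this kind by homological
algebra. That an associator is a $3$-cocycle is a classical observation of Teichm\"uller and
Eilenberg--Mac\,Lane; for non-associative graded algebras see \cite{AM}. In the partial
setting, crossed products are related to $H^2$ in \cite{NOP} and, for commutative $R$, to
$1$-cocycles in \cite{DPR}. What we add is the group of non-associative partial crossed products
and the proof built on it. No result of these papers is used, and we refer to \cite{DR} only to
match our definitions with the ones given there.

Section~\ref{sec:back} collects the facts on bimodules and partial cohomology that we need.
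The non-associative crossed products and their group $\N$ are introduced in
Section~\ref{sec:cross}. In Section~\ref{sec:C} we find $\C(\T/R)$ inside $\N$ and apply the
snake lemma. Section~\ref{sec:seq} treats $\LL$ and the first terms of the sequence, and ends
with the main result, Theorem~\ref{main}.

\section{Background}\label{sec:back}

Throughout, $R\subseteq S$ are associative rings with the same unity, $\Z$ is the centre of
$R$, and $G$ is any group. We write $\U(-)$ for the group of units and $\ot$ for $\ot_R$. The
letter $A$ stands for either $R$ or $\Z$; in both cases the centre of $A$ is $\Z$.

We use Morita's theorem in the following form \cite[Chapter~II]{Bass}. A $(B,B')$-bimodule $M$
is invertible if and only if $M_{B'}$ is a finitely generated projective generator and
$B\to\End(M_{B'})$ is bijective, and likewise with the sides exchanged. Its inverse is then
$M^\m=\Hom(M_{B'},B')$, and evaluation $M^\m\ot_BM\to B'$ is an isomorphism. For an idempotent
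$e\in\Z$, we let $\Pic(\Z e)$ denote the abelian group of invertible $\Z e$-modules, that is,
of finitely generated projective modules of rank one.

\begin{obs}\label{monoid}
Let $f$ be a homomorphism from a monoid onto a group. If the submonoid $f^\m(1)$ is a group,
then so is the whole monoid. Indeed, if $f(m')=f(m)^\m$, then $mm'$ and $m'm$ are invertible,
and hence so is $m$.
\end{obs}

\subsection{Invertible bimodules and the relation $N|M$}

Let $e,e'\in\Z$ be idempotents. An $A$-bimodule $M$ is \emph{$(e,e')$-invertible} if $em=m=me'$
for all $m\in M$ and $M$ is invertible as an $(Ae,Ae')$-bimodule. By Morita's theorem its
bimodule endomorphisms are the left multiplications by elements of the centre $\Z e$ of $Ae$.
Passing to a direct summand, we get
\begin{equation}\label{rigid}
\End_{A\text{-}A}(fM)=\Z ef\qquad\text{for every idempotent } f\in\Z .
\end{equation}
Thus $\Z ef$ acts faithfully on $fM$, and two isomorphisms from a given bimodule onto $fM$
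differ by a unique unit of $\Z ef$.

We write $N|M$ if the bimodule $N$ is isomorphic to a direct summand of some $M^n$. For a left
$\Z$-module $K$ and an $A$-bimodule $M$, let $K\od M$ be the tensor product over $\Z$ formed
with the \emph{left} actions on both factors. It is an $A$-bimodule through $M$. The next lemma
is standard; compare \cite[Lemma~2.4]{Miy}.

\begin{lem}\label{proj}
Let $M$ be an $A$-bimodule with $\End_{A\text{-}A}(M)=\Z e$. Then $K\mapsto K\od M$ is an
equivalence from the finitely generated projective $\Z e$-modules to the bimodules $N|M$. If
$M$ is $(e,e')$-invertible, then $K\od M$ is $(e,e')$-invertible exactly when $K$ is invertible.
\end{lem}

\begin{proof}
The natural maps $K\to\Hom_{A\text{-}A}(M,K\od M)$ and $\Hom_{A\text{-}A}(M,N)\od M\to N$ are
bijective for $K=\Z e$ and $N=M$, and so for direct summands of finite powers of these. This
gives the equivalence. If $K\od M$ is $(e,e')$-invertible, then
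$\End_\Z(K)=\End_{A\text{-}A}(K\od M)=\Z e$, so $K$ has rank one. Conversely, if $K$ is
invertible, then $K\od Ae$ has the inverse $K^\m\od Ae$, and $K\od M\simeq(K\od Ae)\ot_AM$.
\end{proof}

\subsection{Partial representations and partial cohomology}

A \emph{partial representation} of $G$ in a monoid is a map $x\mapsto\theta_x$ such that
\[
\theta_1=1,\qquad \theta_x\theta_y\theta_{y^\m}=\theta_{xy}\theta_{y^\m},\qquad
\theta_{x^\m}\theta_x\theta_y=\theta_{x^\m}\theta_{xy}.
\]
We fix a partial representation $\T$ of $G$ in the monoid $\mathcal S_R(S)$ of $R$-subbimodules
of $S$, and assume it to be \emph{unital}: $\T_x\T_{x^\m}=R1_x$ for idempotents $1_x\in\Z$.

\begin{lem}\label{theta}
\begin{itemize}
\item[(i)] Multiplication in $S$ gives isomorphisms $\T_x\ot\T_y\to 1_x\T_{xy}$, and $\T_x$ is
$(1_x,1_{x^\m})$-invertible.
\item[(ii)] There is a unique ring homomorphism $\al_x:\Z\to\Z1_x$ with $uc=\al_x(c)u$ for all
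$u\in\T_x$ and $c\in\Z$. Moreover $\al_x\al_y(c)=1_x\al_{xy}(c)$ and $\al_x(1_y)=1_x1_{xy}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The axioms give $\T_x\T_{x^\m}\T_x=\T_x$. So $1_xu=u=u1_{x^\m}$ for $u\in\T_x$, and
$\T_x\T_y=\T_x\T_{x^\m}\T_{xy}=1_x\T_{xy}$. Write $1_x=\sum u_iv_i$ with $u_i\in\T_x$,
$v_i\in\T_{x^\m}$. Then $w\mapsto\sum u_i\ot v_iw$ is inverse to multiplication. Taking
$y=x^\m$ shows that $\T_x$ and $\T_{x^\m}$ are mutually inverse.

(ii) Right multiplication by $c$ is a bimodule endomorphism of $\T_x$, so \eqref{rigid} yields
$\al_x$. Explicitly, $\al_x(c)=\sum u_icv_i$, whence
$\al_x(\Z1_y)\subseteq\T_x\T_y\T_{y^\m}\T_{x^\m}\subseteq R1_{xy}$. Thus $\al_x\al_y(c)$ and
$1_x\al_{xy}(c)$ both lie in $\Z1_x1_{xy}$. Each acts on $\T_x\T_y=1_x\T_{xy}$ as right
multiplication by $c$, so they are equal. For the last formula put $c=1$.
\end{proof}

The restrictions $\al_x:\Z1_{x^\m}\to\Z1_x$ are therefore isomorphisms. They form the partial
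action $\al$ of $G$ on $\Z$ considered in \cite{DR}. Its cohomology \cite{DK} is defined as
follows. Put $C^0=\U(\Z)$, and let $C^n$ be the group of functions $f$ on $G^n$ with
$f(x_1,\dots,x_n)\in\U(\Z1_{x_1}1_{x_1x_2}\cdots1_{x_1\cdots x_n})$. The coboundary is
\[
(\delta f)(x_1,\dots,x_{n+1})=\al_{x_1}\bigl(f(x_2,\dots,x_{n+1})\bigr)
\prod_{i=1}^nf(\dots,x_ix_{i+1},\dots)^{(-1)^i}\,f(x_1,\dots,x_n)^{(-1)^{n+1}},
\]
each inverse being taken in its own ideal. We write $Z^n$ and $B^n$ for the cocycles and
coboundaries, and $H^n=Z^n/B^n$ for $H^n_\T(G,\al,\Z)$.

Say that an $A$-bimodule $M$ has \emph{degree $x$} if $mc=\al_x(c)m$ for all $m\in M$, $c\in\Z$.
In that case $1_xm=m=m1_{x^\m}$. Every bimodule dividing $\T_x$ has degree $x$. A
$\Z1_x$-module is a $\Z$-bimodule of degree $x$ in exactly one way, and this bimodule is
$(1_x,1_{x^\m})$-invertible precisely when the module is invertible.

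\begin{lem}\label{shuffle}
Let the $\Z$-bimodule $K$ and the $A$-bimodule $M$ both have degree $x$. For any $\Z$-module
$K'$ and any $A$-bimodule $M'$ there is an $A$-bimodule isomorphism
\[
(K\od M)\ot_A(K'\od M')\to(K\ot_\Z K')\od(M\ot_AM'),\qquad
(k\od m)\ot(k'\od m')\mapsto(k\ot k')\od(m\ot m').
\]
\end{lem}

\begin{proof}
Both sides are generated by multiadditive symbols $(k,m,k',m')$, subject to
\[
(ck,m,k',m')=(k,cm,k',m'),\qquad (k,mr,k',m')=(k,m,k',rm')\qquad(c\in\Z,\ r\in A)
\]
and one further relation. It equates $(k,m,ck',m')$ with $(k,m,k',cm')$ in the source, and with
$(kc,m,k',m')$ in the target. These last two symbols are equal by the displayed relations,
because $mc=\al_x(c)m$ and $kc=\al_x(c)k$.
\end{proof}

\subsection{The generalized Picard semigroup}

Let $\Pics(R)$ be the monoid, under $\ot$, of classes of $R$-bimodules $P$ that are finitely
generated projective on each side and for which $R$ maps onto $\End(P_R)$ and $\End({}_RP)$.
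It contains the classes of all $(e,e')$-invertible bimodules, which are the only ones we shall
meet. Its group of units is $\Pic(R)$. A subscript $\Z$ selects the bimodules of degree $1$, and
$\Pics_0(R)$ consists of the $[P]$ with $P|R$. Put $\al_x^*[P]=[\T_x\ot P\ot\T_{x^\m}]$.

A class $[P]\in\Pics_\Z(R)$ lies in $\Pics_\Z(R)^{\al^*}$ if $\al_x^*[P]=[P][R1_x]$ for all $x$.
Tensoring on the right with $\T_x$, or back with $\T_{x^\m}$, shows that this means
$\T_x\ot P\simeq P\ot\T_x$. Hence
\begin{equation}\label{inv}
\Pic_\Z(R)\cap\Pics_\Z(R)^{\al^*}=\{[P]\in\Pic_\Z(R):\ P\ot\T_x\ot P^\m\simeq\T_x
\text{ for all }x\}.
\end{equation}
We write $Z^1_*$ for $Z^1(G,\al^*,\Pics_0(R))$. This is the set of functions $g$ on $G$ with
$g_x\in\U(\Pics_0(R)[R1_x])$ and $g_x\,\al_x^*(g_y)=[R1_x]\,g_{xy}$, multiplied pointwise.

\begin{lem}\label{cocycles}
The rule $g_x=[K_x\od R]$ identifies $Z^1_*$ with the abelian group of those families
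$([K_x])\in\prod_x\Pic(\Z1_x)$ for which $K_x\ot_\Z K_y\simeq1_xK_{xy}$ for all $x,y$. Here
$K_x$ is regarded as a bimodule of degree $x$.
\end{lem}

\begin{proof}
A unit of $\Pics_0(R)[Re]$ is the class of an $(e,e)$-invertible bimodule dividing $Re$. So by
Lemma~\ref{proj} the homomorphism $[K]\mapsto[K\od R]$ is an isomorphism
$\Pic(\Z e)\to\U(\Pics_0(R)[Re])$. Giving $\Z1_x$ degree $x$, we get from Lemma~\ref{shuffle}
\[
\T_x\ot(K\od R)\ot\T_{x^\m}\simeq(\Z1_x\od\T_x)\ot(K\od\T_{x^\m})\simeq(\Z1_x\ot_\Z K)\od R .
\]
Thus $\al_x^*$ corresponds to extension of scalars along $\al_x$. This operation is
multiplicative, so the cocycle identity defines a subgroup, and the identity takes the stated
form.
\end{proof}

\section{Partial generalized crossed products}\label{sec:cross}

\subsection{Quasi-products and their associators}

\begin{defi}
A \emph{quasi-product} $\Gm$ over $A$ is a family of $(1_x,1_{x^\m})$-invertible $A$-bimodules
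$\Gm_x$ of degree $x$ $(x\in G)$, together with bimodule isomorphisms
\[
\Gm_x\ot_A\Gm_y\to1_x\Gm_{xy},\qquad u\ot v\mapsto uv .
\]
No further axiom is imposed. An \emph{isomorphism} of quasi-products is a family of bimodule
isomorphisms that preserves products.
\end{defi}

We do not distinguish $\Gm$ from the possibly non-associative ring $\bigoplus_x\Gm_x$. For
$u\in\Gm_x$ and $c\in\Z$ we have $(cu)v=c(uv)$ and $u(cv)=\al_x(c)(uv)$. There are two basic
examples, both associative. Over $R$ we have $\D=\D(\T)=\bigoplus_x\T_x$, with the products
taken in $S$. Over $\Z$ we have $E$, with $E_x=\Z1_x$ and product $c\al_x(c')$ for $c\in E_x$,
$c'\in E_y$.

For $\s\in C^2$, let $\Gm^\s$ be the family $(\Gm_x)$ with the new product $\s(x,y)uv$, where
$u\in\Gm_x$, $v\in\Gm_y$.

\begin{lem}\label{twist}
Let $\Gm$ be a quasi-product.
\begin{itemize}
\item[(i)] The quasi-products with the same components as $\Gm$ are the $\Gm^\s$, $\s\in C^2$.
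\item[(ii)] The isomorphisms $\Gm^\s\to\Gm^\tau$ are the maps $j_\lambda:u\mapsto\lambda(x)u$
$(u\in\Gm_x)$, where $\lambda\in C^1$ and $\s=\tau\,\delta\lambda$.
\item[(iii)] There is a unique $a=a(\Gm)\in C^3$, the \emph{associator}, such that
$(uv)w=a(x,y,z)\,u(vw)$ for all $u\in\Gm_x$, $v\in\Gm_y$, $w\in\Gm_z$. It lies in $Z^3$ and
depends only on the isomorphism class of $\Gm$. Moreover $a(\Gm^\s)=a(\Gm)(\delta\s)^\m$.
\end{itemize}
\end{lem}

\begin{proof}
Item (i) is immediate from \eqref{rigid}. By \eqref{rigid} again, every family of automorphisms
of the $\Gm_x$ is some $j_\lambda$. It preserves products exactly when
$\lambda(xy)\s(x,y)=\tau(x,y)\lambda(x)\al_x(\lambda(y))$, which gives (ii).

Since $\al_x(1_y)=1_x1_{xy}$, both bracketings are isomorphisms
$\Gm_x\ot_A\Gm_y\ot_A\Gm_z\to1_x1_{xy}\Gm_{xyz}$. So $a$ exists and is unique by \eqref{rigid},
and it is clearly invariant under isomorphisms. For $s\in\Gm_t$, moving brackets in the two
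possible ways gives
\begin{align*}
((uv)w)s&=a(xy,z,t)\,a(x,y,zt)\;u(v(ws)),\\
((uv)w)s&=a(x,y,z)\,a(x,yz,t)\,\al_x(a(y,z,t))\;u(v(ws)).
\end{align*}
The elements $u(v(ws))$ span $1_x1_{xy}1_{xyz}\Gm_{xyzt}$. Both coefficients lie in
$\Z1_x1_{xy}1_{xyz}1_{xyzt}$, which acts faithfully on this bimodule. Hence they are equal,
that is, $\delta a=1$. Finally, passing to $\Gm^\s$ multiplies $(uv)w$ by $\s(x,y)\s(xy,z)$ and
$u(vw)$ by $\al_x(\s(y,z))\s(x,yz)$.
\end{proof}

\subsection{The group $\N$}

Given quasi-products $K$ over $\Z$ and $\Gm$ over $A$, define $K*\Gm$ by
\[
(K*\Gm)_x=K_x\od\Gm_x,\qquad (k\od u)(l\od v)=kl\od uv .
\]
By Lemmas~\ref{proj} and~\ref{shuffle} this is a quasi-product over $A$. The usual associativity,
flip and unit maps of the tensor product over $\Z$ preserve these products. They give
\begin{equation}\label{laws}
(K*K')*\Gm\simeq K*(K'*\Gm),\qquad K*K'\simeq K'*K,\qquad E^\s*\Gm\simeq\Gm^\s .
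\end{equation}
So the isomorphism classes of quasi-products over $\Z$ form a commutative monoid $\N$ with
unity $[E]$, which acts on the classes of quasi-products over $R$. Since products in $K*\Gm$
are computed factor by factor,
\begin{equation}\label{amult}
a(K*\Gm)=a(K)\,a(\Gm).
\end{equation}
In particular $a:\N\to Z^3$ is a homomorphism.

\begin{pro}\label{N}
The monoid $\N$ is an abelian group. The maps $\s\mapsto[E^\s]$ and $\pi[K]=([K_x\od R])_{x\in G}$
give an exact sequence
\[
1\longrightarrow C^2/B^2\longrightarrow\N\stackrel{\pi}{\longrightarrow}Z^1_*\longrightarrow1 .
\]
\end{pro}

\begin{proof}
By Lemma~\ref{cocycles}, $\pi$ is a homomorphism into $Z^1_*$. It is onto, because any choice
of isomorphisms $K_x\ot_\Z K_y\simeq1_xK_{xy}$ defines a quasi-product. By Lemma~\ref{twist}(i),
$\pi^\m(1)$ consists of the classes $[E^\s]$. By \eqref{laws} and Lemma~\ref{twist}(ii), these
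form a group isomorphic to $C^2/B^2$. Remark~\ref{monoid} completes the proof.
\end{proof}

\section{The group $\C(\T/R)$ and partial cohomology}\label{sec:C}

In \cite[\S4]{DR}, $\C(\T/R)$ is the set of isomorphism classes of associative rings
$\bigoplus_x\Gm_x$ with the following properties. The map $x\mapsto[\Gm_x]$ is a partial
representation in $\Pics(R)$, one has $\Gm_x|\T_x$ and $\Gm_x\ot\Gm_{x^\m}\simeq R1_x$, and
multiplication is given by bimodule isomorphisms $\Gm_x\ot\Gm_y\to1_x\Gm_{xy}$. Isomorphisms
are as for quasi-products; they preserve the unity automatically.

These rings are exactly the associative quasi-products over $R$ with $\Gm_x|\T_x$. One inclusion
is clear, since $\Gm_x|\T_x$ forces degree $x$. For the other, $\Gm_1$ is invertible and
$\Gm_1\ot\Gm_1\simeq\Gm_1$, so $\Gm_1\simeq R$ and $\Gm_x\ot\Gm_{x^\m}\simeq R1_x$. The two
remaining axioms of a partial representation follow from
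\[
1_x\Gm_{xy}\ot\Gm_{y^\m}=\Gm_{xy}\ot1_{y^\m}\Gm_{y^\m}=\Gm_{xy}\ot\Gm_{y^\m},\qquad
\Gm_{x^\m}\ot1_x\Gm_{xy}=\Gm_{x^\m}\ot\Gm_{xy}.
\]

The product on $\C(\T/R)$ involves the isomorphism $T:M\ot N\to N\ot M$, for $M,N|R$, given by
$T(m\ot n)=\sum f_i(m)n\ot g_i(1)$. Here $f_i:M\to R$ and $g_i:R\to M$ are bimodule maps with
$\sum g_if_i=\mathrm{id}_M$. If $m$ commutes with $R$, then $f_i(m)\in\Z$, and so
\begin{equation}\label{T}
T(m\ot n)=n\ot m .
\end{equation}
Such elements $m$ generate $M$, so \eqref{T} determines $T$, and $T$ is natural in $M$ and $N$.
The product $\Gm\cdot\Om$ of \cite{DR} has the components $\Gm_x\ot\T_{x^\m}\ot\Om_x$. To
multiply elements of degrees $x$ and $y$, one exchanges $\T_{x^\m}\ot\Om_x$ and
$\Gm_y\ot\T_{y^\m}$ by $T$, and then multiplies adjacent factors in $\Gm$, $\D$ and $\Om$.

\begin{teo}\label{C}
The rule $K\mapsto K*\D$ gives a bijection from $\ker(a:\N\to Z^3)$ onto $\C(\T/R)$, and
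$(K*\D)\cdot(K'*\D)\simeq(K*K')*\D$. Consequently $\C(\T/R)$ is an abelian group isomorphic
to $\ker a$.
\end{teo}

\begin{proof}
By Lemma~\ref{proj}, the $(1_x,1_{x^\m})$-invertible bimodules dividing $\T_x$ are, up to
isomorphism, the $\Gm_x=K_x\od\T_x$ with $K_x$ an invertible $\Z1_x$-module. By
Lemmas~\ref{shuffle} and~\ref{theta},
\[
\Gm_x\ot\Gm_y\simeq(K_x\ot_\Z K_y)\od1_x\T_{xy},\qquad 1_x\Gm_{xy}=1_xK_{xy}\od1_x\T_{xy}.
\]
The functor $-\od1_x\T_{xy}$ is fully faithful by \eqref{rigid} and Lemma~\ref{proj}. So every
quasi-product structure on $(\Gm_x)$ is $K*\D$ for a unique one on $(K_x)$. Similarly, every
family of isomorphisms $K_x\od\T_x\to K'_x\od\T_x$ is induced by a unique family
$K_x\to K'_x$, and by faithfulness one preserves products if and only if the other does.
Finally $a(K*\D)=a(K)$ by \eqref{amult}. This proves the first claim.

For the second, Lemmas~\ref{theta} and~\ref{shuffle} (the latter in degree $1$) give
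isomorphisms
\begin{gather*}
\Phi:(K_x\od\T_x)\ot\T_{x^\m}\ot(K'_x\od\T_x)\to(K_x\od K'_x)\od\T_x,\\
(k\od u)\ot v\ot(k'\od w)\mapsto(k\od k')\od uvw .
\end{gather*}
Write $1_{x^\m}=\sum v_iw_i$ with $v_i\in\T_{x^\m}$, $w_i\in\T_x$. The element
$\xi=\sum(k\od u)\ot v_i\ot(k'\od w_i)$ has image $(k\od k')\od u$, so elements of this form
span the source of $\Phi$. The tensor $\sum v_i\ot w_i$ corresponds to $1_{x^\m}$, so it
commutes with $R$, and hence so does $\sum v_i\ot(k'\od w_i)$. For
$\eta=(l\od u')\ot v'\ot(l'\od w')$ of degree $y$, formula \eqref{T} therefore gives
\[
\xi\eta=\sum(kl\od uu')\ot v'v_i\ot(k'l'\od w_iw').
\]
As $u'v'\in R$ commutes with $1_{x^\m}$, and $u1_{x^\m}=u$, we obtain
\[
\Phi(\xi\eta)=(kl\od k'l')\od uu'v'1_{x^\m}w'=(kl\od k'l')\od u(u'v'w')=\Phi(\xi)\Phi(\eta).
\qedhere
\]
\end{proof}

\begin{teo}\label{four}
There is an exact sequence of abelian groups
\[
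1\longrightarrow H^2\longrightarrow\C(\T/R)\stackrel{\zeta}{\longrightarrow}Z^1_*
\stackrel{\partial}{\longrightarrow}H^3 .
\]
The first map sends $[\s]$ to $[\D^\s]$, and $\zeta[\Gm]_x=[\Gm_x\ot\T_{x^\m}]$. The class
$\partial(g)$ is that of the associator of any quasi-product $\Gm$ over $R$ with
$[\Gm_x]=g_x[\T_x]$.
\end{teo}

\begin{proof}
By Proposition~\ref{N} and Lemma~\ref{twist}(iii), the diagram
\[
\begin{CD}
1@>>>C^2/B^2@>>>\N@>{\pi}>>Z^1_*@>>>1\\
@.@VV{\s\mapsto(\delta\s)^\m}V@VV{a}V@VVV@.\\
1@>>>Z^3@=Z^3@>>>1@>>>1
\end{CD}
\]
commutes and has exact rows. The left vertical map has kernel $H^2$ and cokernel $H^3$. The
snake lemma gives an exact sequence $1\to H^2\to\ker a\to Z^1_*\to H^3$, whose last map sends
$\pi[K]$ to $[a(K)]$. Now apply Theorem~\ref{C}. The maps are as described, because
$E^\s*\D\simeq\D^\s$, $(K_x\od\T_x)\ot\T_{x^\m}\simeq K_x\od R$ and $a(K*\D)=a(K)$; any other
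product on the components of $K*\D$ changes the associator by a coboundary.
\end{proof}

From now on we identify $H^2$ with $\ker\zeta$. This is the subgroup $\C_0(\T/R)$ of \cite{DR},
formed by the $[\Gm]$ with $\Gm_x\simeq\T_x$ for all $x$.

\section{The seven term exact sequence}\label{sec:seq}

\subsection{The homomorphism $\LL$}

For $[P]\in\Pic_\Z(R)$ and a quasi-product $\Gm$ over $R$, define ${}^P\Gm$ by
\[
({}^P\Gm)_x=P\ot\Gm_x\ot P^\m,\qquad (p\ot u\ot f)(q\ot v\ot g)=p\ot\bigl(uf(q)\bigr)v\ot g .
\]
Since $P$ and $P^\m$ have degree $1$ and evaluation $P^\m\ot P\to R$ is bijective, this is a
quasi-product. It is associative if $\Gm$ is, and its class depends only on $[P]$ and $[\Gm]$.
We have
\begin{equation}\label{conj}
{}^R\Gm\simeq\Gm,\qquad {}^P({}^Q\Gm)\simeq{}^{P\ot Q}\Gm,\qquad {}^P(K*\Gm)\simeq K*{}^P\Gm .
\end{equation}
The second isomorphism comes from $Q^\m\ot P^\m\simeq(P\ot Q)^\m$, where $g\ot f$ acts by
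$p\ot q\mapsto g(f(p)q)$. The third is $p\ot(k\od u)\ot f\mapsto k\od(p\ot u\ot f)$, which is
well defined because $P$ has degree $1$. Put
\[
\Pic_\Z(R)^{(G)}=\{[P]\in\Pic_\Z(R):\ (P\ot\T_x\ot P^\m)\,|\,\T_x\text{ for all }x\}.
\]

\begin{pro}\label{L}
The set $\Pic_\Z(R)^{(G)}$ is a subgroup of $\Pic_\Z(R)$, and $\LL[P]=[{}^P\D]$ defines a
homomorphism $\LL:\Pic_\Z(R)^{(G)}\to\C(\T/R)$. Moreover
$\ker(\zeta\LL)=\Pic_\Z(R)\cap\Pics_\Z(R)^{\al^*}$.
\end{pro}

\begin{proof}
By Theorem~\ref{C}, $[P]\in\Pic_\Z(R)^{(G)}$ if and only if ${}^P\D\simeq K*\D$ for some
$[K]\in\ker a$. Suppose this holds, and that ${}^Q\D\simeq K'*\D$. Then \eqref{conj} gives
\[
{}^{P\ot Q}\D\simeq K'*{}^P\D\simeq(K*K')*\D .
\]
It also gives $\D\simeq K*{}^{P^\m}\D$, so that ${}^{P^\m}\D\simeq K^\m*\D$, where $K^\m$ is an
inverse of $K$ in $\N$. This proves the first two claims. The last one is \eqref{inv}.
\end{proof}

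\subsection{The first exact sequence}

Consider triples $(P,X,\phi)$, where $[P]\in\Pic_\Z(R)$, $X$ is an invertible $\D$-bimodule and
$\phi:P\to X$ is an $R$-bimodule map. We require that the induced maps $P\ot\D\to X$ and
$\D\ot P\to X$ be bijective, and that $\T_x\phi(P)=\phi(P)\T_x$ for all $x$. An isomorphism
$(P,X,\phi)\to(Q,Y,\psi)$ is a pair of isomorphisms $\beta:P\to Q$ of $R$-bimodules and
$\gamma:X\to Y$ of $\D$-bimodules with $\gamma\phi=\psi\beta$. The isomorphism classes form the
set $\p=\p_\Z(\D(\T)/R)^{(G)}$. It is a monoid under the product
$(P\ot Q,\,X\ot_\D Y,\,\phi\ot\psi)$, with unity $(R,\D,\iota)$, where $\iota$ is the inclusion.
The rule $\varphi_2(P,X,\phi)=[P]$ is multiplicative.

By Lemma~\ref{twist}(ii), the automorphisms of the quasi-product $\D$ are the $j_\lambda$ with
$\lambda\in Z^1$. They are $R$-linear and preserve $1$, so they fix $R$ pointwise. Let
$\D_\lambda$ be $\D$ with its right action twisted by $j_\lambda$, and put
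$\varphi_1(\lambda)=(R,\D_\lambda,\iota)$.

\begin{pro}\label{first}
The monoid $\p$ is a group, and
$1\to H^1\stackrel{\varphi_1}{\longrightarrow}\p\stackrel{\varphi_2}{\longrightarrow}\ker\LL\to1$
is exact.
\end{pro}

\begin{proof}
Fix $[P]\in\Pic_\Z(R)$. Up to isomorphism, a triple with first entry $P$ has $X=P\ot\D$ as an
$(R,\D)$-bimodule, and $\phi(p)=p\ot1$. It remains only to specify the left action of $\D$.
Since $P_R$ is a finitely generated projective generator, so is $X_\D$, and
\[
\End(X_\D)=\Hom(P_R,(P\ot\D)_R)=P\ot\D\ot P^\m={}^P\D
\]
as rings and as $R$-bimodules. Here $({}^P\D)_x$ consists of the maps that send $\phi(P)$ into
$P\ot\T_x=\phi(P)\T_x$. By Morita's theorem, the left actions of $\D$ that extend the action of
$R$ and make $X$ invertible correspond to the ring isomorphisms $j:\D\to{}^P\D$ that are
$R$-bimodule maps.

If $\T_x\phi(P)=\phi(P)\T_x$ for all $x$, then $j(\T_x)\subseteq({}^P\D)_x$, with equality
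because $j$ is bijective. Conversely, suppose that $j(\T_x)=({}^P\D)_x$ for all $x$. Then $j$
identifies $\D\ot P\to X$ with the evaluation map $P\ot\D\ot P^\m\ot P\to P\ot\D$. So this map
is bijective and carries $\T_x\ot P$ onto $P\ot\T_x$. Thus the triples in question correspond to
the isomorphisms of quasi-products $j:\D\to{}^P\D$. In particular $\im\varphi_2=\ker\LL$.

For $P=R$, the bimodule $X$ is $\D$ with its left action twisted by an automorphism $j$. Write
$j^\m=j_\lambda$. Then $j_\lambda:X\to\D_\lambda$ is a bimodule isomorphism fixing $R$, so
$\varphi_2^\m(1)=\varphi_1(Z^1)$. The map $\varphi_1$ is multiplicative, since
$s\ot t\mapsto s\,j_\lambda(t)$ is an isomorphism $\D_\lambda\ot_\D\D_\mu\to\D_{\lambda\mu}$.

In an isomorphism $(\beta,\gamma):(R,\D,\iota)\to(R,\D_\lambda,\iota)$, the element
$c=\beta(1)$ lies in $\U(\Z)$, and $\gamma(s)=sc$ by left linearity. For a given $c\in\U(\Z)$,
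this $\gamma$ is right linear if and only if $uc=c\lambda(x)u$ for all $x$ and all $u\in\T_x$,
that is, if and only if $\lambda=\delta c$. So $\varphi_1$ induces an isomorphism
$H^1\simeq\varphi_2^\m(1)$. By Remark~\ref{monoid}, $\p$ is a group.
\end{proof}

\subsection{The groups $\B(\T/R)$ and $\overline{H}^1$, and the whole sequence}

As in \cite{DR}, put
\[
\B(\T/R)=\C(\T/R)/\im\LL,\qquad \overline{H}^1(G,\al^*,\Pics_0(R))=Z^1_*/\im(\zeta\LL).
\]
Let $\varphi_3:\ker(\zeta\LL)\to\ker\zeta=H^2$ be the restriction of $\LL$, and let $\varphi_4$
be the restriction to $H^2$ of the projection onto $\B(\T/R)$. Let $\varphi_5$ be induced by
$\zeta$, and $\varphi_6$ by $\partial$; the latter makes sense because $\partial\zeta=1$.
Together with $\varphi_1$ and $\varphi_2$, these are the maps of \cite[\S5]{DR}.

\begin{teo}[Dokuchaev--Rocha]\label{main}
Let $R\subseteq S$ be rings with the same unity, $G$ a group, and $\T:G\to\mathcal S_R(S)$ a
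unital partial representation. Then the following sequence of groups is exact:
\begin{align*}
1&\longrightarrow H^1_\T(G,\al,\Z)\stackrel{\varphi_1}{\longrightarrow}\p_\Z(\D(\T)/R)^{(G)}
\stackrel{\varphi_2}{\longrightarrow}\Pic_\Z(R)\cap\Pics_\Z(R)^{\al^*}
\stackrel{\varphi_3}{\longrightarrow}H^2_\T(G,\al,\Z)\\
&\stackrel{\varphi_4}{\longrightarrow}\B(\T/R)
\stackrel{\varphi_5}{\longrightarrow}\overline{H}^1(G,\al^*,\Pics_0(R))
\stackrel{\varphi_6}{\longrightarrow}H^3_\T(G,\al,\Z).
\end{align*}
\end{teo}

\begin{proof}
The third group is $\ker(\zeta\LL)$ by Proposition~\ref{L}, and $\ker\varphi_3=\ker\LL$. So
Proposition~\ref{first} gives exactness at the first three groups. At $H^2$ we have
\[
\ker\varphi_4=\ker\zeta\cap\im\LL=\LL(\ker(\zeta\LL))=\im\varphi_3 .
\]
At $\B(\T/R)$, the class of $[\Gm]$ lies in $\ker\varphi_5$ if and only if
$\zeta[\Gm]\in\zeta(\im\LL)$. This means that $[\Gm]\in\ker\zeta\cdot\im\LL$, that is, that the
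class lies in $\im\varphi_4$. Finally $\ker\partial=\im\zeta$ by Theorem~\ref{four}, and dividing
by $\im(\zeta\LL)$ gives $\ker\varphi_6=\im\varphi_5$.
\end{proof}

\end{document}
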